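# A short proof of the Van Assche–Wolfs approximation theorem for Euler's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Van Assche and Wolfs on rational approximation of $\gamma+\ln x$, for their own approximants, from Stirling's formula and the residue theorem. A single expansion gives both the growth of the denominators and the error bound. Changing one sign gives their companion theorem on the Gompertz constant.

## 1. Statement and background

Fix $x>0$. All limits are taken as $n\to\infty$, and implied constants may depend on $x$. Let $H_k=\sum_{j=1}^k 1/j$ and

$$
Q_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k\frac{x^k}{k!},\qquad
P_n(x)=\sum_{k=0}^n\binom nk^2\binom{n+k}k\,(4H_k-2H_{n-k}-H_{n+k})\frac{x^k}{k!}.
$$

For $\sigma=\pm1$, put

$$
D_n^{\sigma}=\frac{e^{-\sigma x/4}}{2(2\pi)^{3/2}x^{3/8}}\;n^{-9/8}
\exp\Big(4x^{1/4}n^{3/4}+\frac\sigma2x^{1/2}n^{1/2}-\frac38x^{3/4}n^{1/4}\Big).
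$$

**Theorem 1.** *The polynomial $Q_n$ has positive coefficients, and $n!\,Q_n$ and $n!\operatorname{lcm}(1,\dots,n)P_n$ have integer coefficients. Moreover, $Q_n(x)\sim D_n^{-}$ and*

$$
\Big|\gamma+\ln x-\frac{P_n(x)}{Q_n(x)}\Big|
=O\Big(\exp\big(-4x^{1/4}n^{3/4}+x^{1/2}n^{1/2}+\tfrac38x^{3/4}n^{1/4}\big)\Big).
$$

This is Theorem 1.2 of [VW], with the constant in the asymptotics of $Q_n$ made explicit.

**Previous work.** Aptekarev et al. (2007) constructed approximants to $\gamma$ with error of order $\exp(-2\sqrt{2n})$. Rivoal (2009) obtained $O(\exp(-\frac92n^{2/3}+\frac32n^{1/3}))$. Kh. and T. Hessami Pilehrood reduced Rivoal's denominators. They also constructed a family, indexed by an integer $r$, with error at most $\exp(-r(1-\cos\frac{2\pi}r)n^{1-1/r}(1+o(1)))$. See [VW] for these references.

The only proof of Theorem 1 that I know is the one in [VW]; I have not been able to search the later literature. That proof has four stages:

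1. It derives the approximants from mixed type multiple orthogonal polynomials.
2. It finds by computer a five-term recurrence, with coefficients of degree eight in $n$ when $x=1$.
3. It applies Birkhoff–Trjitzinsky theory and further computer algebra to that recurrence.
4. It identifies the relevant solutions using Perron's formula for Laguerre polynomials and an outlined saddle point analysis.

**What is new.** The proof below needs no orthogonal polynomials, recurrence in $n$, Birkhoff–Trjitzinsky theory, Perron formula or computer algebra. The denominator and the linear form are $\sum a(k)$ and $\sum a'(k)$ for one function $a$, which we expand once. The first sum is then a Gaussian Riemann sum. The second is bounded by taking absolute values on an explicit polygonal contour. The same estimate covers the Gompertz constant, for which [VW] needs a second recurrence.

**Borrowed ideas.** The approximants, the algebra behind their integrality, equivalent contour integrands and the location of the saddle points are in [VW]. Harmonic-weighted hypergeometric sums for $\gamma$ appear in Brent and McMillan [BM]. The kernel $(\pi/\sin\pi t)^2$ is classical and is used, for example, by Nesterenko [N]. Section 3.2 is Laplace's method for sums.

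**Standard facts used.** Besides $\Gamma(1+z)=z\Gamma(z)$, we use

$$
\frac{\Gamma'(k+1)}{\Gamma(k+1)}=H_k-\gamma,\qquad
\Gamma(1+z)\Gamma(1-z)=\frac{\pi z}{\sin\pi z},\qquad
\Gamma(1+z)\sim\sqrt{2\pi z}\,(z/e)^z .
$$

The last formula (Stirling's) holds uniformly as $|z|\to\infty$ with $|\arg z|\le3\pi/4$. All logarithms are principal.

## 2. Reduction to one estimate

Let $(p,q)$ be $(2,1)$ or $(1,2)$, and put $\sigma=q-p$. Theorem 1 needs only the first case, in which $\sigma=-1$. Define

$$
a(t)=\frac{x^t}{\Gamma(1+t)^4}\Big(\frac{n!}{\Gamma(n+1-t)}\Big)^{p}\Big(\frac{\Gamma(n+1+t)}{n!}\Big)^{q}.
$$

This function is holomorphic for $\operatorname{Re}t>-n-1$. At integers $k\ge0$ it equals $\binom nk^p\binom{n+k}k^q x^k/k!$.

**Proposition.**

$$
\text{(A)}\quad\sum_{k=0}^na(k)\sim D_n^\sigma,
\qquad\qquad
\text{(B)}\quad\sum_{k=0}^\infty a'(k)=O\big(n^{-9/8}e^{-\sigma\sqrt{xn}/2}\big).
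$$

**Proof of Theorem 1 from the Proposition.** Take $(p,q)=(2,1)$. Then (A) says that $Q_n(x)\sim D_n^-$. The function $a$ has double zeros at the integers $k>n$. For $0\le k\le n$, logarithmic differentiation gives

$$
a'(k)=a(k)\,(\gamma+\ln x-4H_k+2H_{n-k}+H_{n+k}).
$$

Hence $\sum_{k\ge0}a'(k)=(\gamma+\ln x)Q_n(x)-P_n(x)$. Dividing (B) by (A) gives the error bound.

The claims about the coefficients of $Q_n$ are clear. For $P_n$, differentiate Vandermonde's identity $\binom{n+k+z}{n}=\sum_{l=0}^n\binom{n+k}{n-l}\binom zl$ at $z=0$ to get

$$
\binom{n+k}{k}(H_{n+k}-H_k)=\sum_{l=1}^n\binom{n+k}{n-l}\frac{(-1)^{l-1}}l .
$$

Multiplication by $\operatorname{lcm}(1,\dots,n)$ makes this number an integer, and does the same for $3H_k-2H_{n-k}$. Since $k!$ divides $n!$, the claim for $P_n$ follows. ∎

The last identity also shows that $P_n,Q_n$ are exactly the polynomials $F^{(I)}_{n;1},F^{(I)}_{n;2}$ of [VW].

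## 3. Proof of the Proposition

Throughout, $n$ is large. Put

$$
N=x^{1/4}n^{3/4},\qquad \varepsilon=N/n .
$$

Then $\varepsilon\to0$, $N\varepsilon=\sqrt{xn}$, $N\varepsilon^2=x^{3/4}n^{1/4}$ and $N\varepsilon^3=x$.

All tails will be controlled by the relation

$$
a(t)=\rho(t)\,a(t-1),\qquad \rho(t)=\frac{x(n+1-t)^p(n+t)^q}{t^4},
$$

together with the inequalities

$$
\rho(t)\ge1\quad\text{for }0<t\le\tfrac23N,
\qquad
|\rho(t)|\le\tfrac12\quad\text{for }t\in\mathbb C,\ |t|\ge\tfrac43N. \tag{1}
$$

In the first range, $\rho(t)\ge x(n-N)^3/(\frac23N)^4\to(3/2)^4$. In the second, $|\rho(t)|\le x(n+1+|t|)^3/|t|^4$. This bound decreases in $|t|$, and its value at $|t|=\frac43N$ tends to $(3/4)^4<\frac12$. This proves (1).

### 3.1. The expansion

We expand $a$ around $N$ and $iN$ simultaneously. For $\omega\in\{1,i\}$, write

$$
\eta=\omega\varepsilon,\qquad t=\omega Nw,\qquad w=1+\frac{\sigma\eta}4+v,
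$$

where $v$ ranges over the compact convex set

$$
K=\{v\in\mathbb C:\ |v|\le2,\ \operatorname{Re}v+\operatorname{Im}v\ge-\tfrac12\}.
$$

Both $w$ and $1+v$ are bounded and lie in the half-plane $\operatorname{Re}z+\operatorname{Im}z\ge\frac14$. So they stay away from $0$ and have arguments in $(-\pi/4,3\pi/4)$. Define

$$
\lambda(\eta)=4+\frac\sigma2\eta-\frac38\eta^2-\frac\sigma4\eta^3,\qquad
g(v)=4v-4(1+v)\log(1+v),
$$

and note that

$$
g(0)=g'(0)=0,\qquad g''(v)=-\frac4{1+v}. \tag{2}
$$

**Lemma.** *Uniformly for $v\in K$,*

$$
a(t)=\frac{\kappa(t)}{(2\pi t)^2}\exp\Big(\omega N\lambda(\eta)+\omega Ng(v)+o\big(1+N|v|^2\big)\Big),
$$

*where $\kappa(t)=1$ if $\omega=1$, and $\kappa(t)=16e^{2\pi it}\sin^4\pi t$ if $\omega=i$.*

*Proof.* Since $t=O(N)$ and $N^5/n^4\to0$, Stirling's formula gives

$$
\frac{\Gamma(n+1+t)}{n!}\sim n^te^{(n+t)\log(1+t/n)-t}
\sim n^t\exp\Big(\frac{t^2}{2n}-\frac{t^3}{6n^2}+\frac{t^4}{12n^3}\Big). \tag{3}
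$$

The same holds with $-t$ in place of $t$. We also have

$$
\frac{N^{4t}}{\Gamma(1+t)^4}=\frac{\kappa(t)}{(2\pi t)^2}\,e^{4t(1-\log w)+o(1)}. \tag{4}
$$

For $\omega=1$, this is Stirling's formula. For $\omega=i$, write $1/\Gamma(1+t)=\Gamma(1-t)\sin(\pi t)/(\pi t)$ and apply Stirling's formula to $\Gamma(1-t)$. Here $\log(-t)=\log N+\log w-i\pi/2$ and $|\arg(-t)|<3\pi/4$.

Since $x^tn^{3t}=N^{4t}$, formulas (3) and (4) give

$$
a(t)=\frac{\kappa(t)}{(2\pi t)^2}e^{\omega Nf(w)+o(1)},\qquad
f(w)=4w(1-\log w)+\frac{\sigma\eta w^2}2-\frac{\eta^2w^3}2+\frac{\sigma\eta^3w^4}{12}.
$$

At $v=0$ we have $w=1+z$ with $z=\sigma\eta/4$, and

$$
\begin{aligned}
f(1+z)&=4-2z^2+\tfrac23z^3+\frac{\sigma\eta}2(1+z)^2-\frac{\eta^2}2(1+3z)+\frac{\sigma\eta^3}{12}+O(\varepsilon^4)\\
&=\lambda(\eta)+O(\varepsilon^4).
\end{aligned}
$$

For all $v\in K$,

$$
\begin{aligned}
f'(w)-g'(v)&=-4\log w+4\log(1+v)+\sigma\eta w+O(\varepsilon^2)\\
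&=\sigma\eta\Big(1+v-\frac1{1+v}\Big)+O(\varepsilon^2)=O(\varepsilon|v|+\varepsilon^2).
\end{aligned}
$$

Integrating along the segment from $0$ to $v$ gives

$$
f(w)=\lambda(\eta)+g(v)+O(\varepsilon|v|^2+\varepsilon^2|v|+\varepsilon^4).
$$

After multiplication by $N$, the error is $O\big(\varepsilon N|v|^2+\sqrt{x\varepsilon}\,\sqrt N|v|+x\varepsilon\big)=o(1+N|v|^2)$. ∎

### 3.2. Proof of (A)

Take $\omega=1$, and consider the block of integers $t=k$ for which $|v|\le\frac12$. Put

$$
y=\sqrt N\,v,\qquad M=(2\pi N)^{-2}e^{N\lambda(\varepsilon)}.
$$

By (2), $Ng(v)\le-y^2$ throughout the block, and $Ng(v)=-2y^2+o(1)$ uniformly for bounded $y$. The Lemma therefore gives:

- $a(k)/M=O(e^{-y^2/2})$ throughout the block;
- $a(k)/M=e^{-2y^2}+o(1)$ uniformly for bounded $y$.

The values of $y$ are spaced $N^{-1/2}$ apart. By dominated convergence for these Riemann sums, the sum over the block is asymptotic to

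$$
M\sqrt N\int_{-\infty}^\infty e^{-2y^2}\,dy=\frac{e^{N\lambda(\varepsilon)}}{2(2\pi N)^{3/2}}=D_n^\sigma .
$$

The endpoints of the block are asymptotic to $N/2$ and $3N/2$. By (1), every term outside the block is at most the nearer end term, which is $O(Me^{-N/9})$. There are at most $n+1$ such terms, so their sum is negligible. ∎

### 3.3. Proof of (B)

Let

$$
G(t)=a(t)\Big(\frac{\pi}{\sin\pi t}\Big)^2,\qquad \operatorname{Re}t>-n-1.
$$

The singularities at negative integers are removable, because $a$ has fourth-order zeros there. At an integer $k\ge0$ the residue is $a'(k)$, because $(\pi/\sin\pi t)^2=(t-k)^{-2}+O(1)$. Also, $G(\bar t)=\overline{G(t)}$ and $G(t)=\rho(t)G(t-1)$.

Let $\mathcal C$ be the segment

$$
t=N\Big(i-\frac{\sigma\varepsilon}4+(1+i)u\Big),\qquad-1\le u\le1,
$$

followed by the horizontal ray running to the right from its upper end. The segment starts on the negative real axis and ends at height $2N$.

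Apply the residue theorem to the polygon bounded by $\mathcal C$, its mirror image in the real axis, and the line $\operatorname{Re}t=m+\frac12$, where $m\ge2N$ is an integer. By (1), the maximum of $|G|$ on the vertical side at least halves when $m$ increases by one. Letting $m\to\infty$ with $n$ fixed, we obtain

$$
\Big|\sum_{k\ge0}a'(k)\Big|\le\frac1\pi\int_{\mathcal C}|G(t)|\,|dt|. \tag{5}
$$

The integral is finite, as shown below, so this argument also proves that the series converges.

**The segment.** In the notation of the Lemma, the segment is given by $\omega=i$ and $v=(1-i)u\in K$. Put $h(u)=\operatorname{Re}\big(ig((1-i)u)\big)$. By (2), $h(0)=h'(0)=0$ and

$$
h''(u)=-\frac{8(1+u)}{(1+u)^2+u^2}\le-\frac85(1+u)\qquad(-1\le u\le1).
$$

Integrating twice gives $h(u)\le-\frac45u^2(1+\frac u3)\le-\frac12u^2$. Since $\operatorname{Im}t\ge0$, we have

$$
\Big|\frac{\kappa(t)}{\sin^2\pi t}\Big|=4\,|e^{2\pi it}-1|^2\le16.
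$$

Finally, $\operatorname{Re}\big(iN\lambda(i\varepsilon)\big)=-\frac\sigma2\sqrt{xn}-\frac\sigma4x$. The Lemma now gives

$$
|G(t)|=O\big(N^{-2}e^{-\sigma\sqrt{xn}/2}\,e^{-Nu^2/4}\big). \tag{6}
$$

As $|dt|=\sqrt2\,N\,du$, the segment contributes $O(N^{-3/2}e^{-\sigma\sqrt{xn}/2})$ to (5).

**The ray.** On the first unit interval of the ray, $v=1-i+O(1/N)$ lies in $K$, and $Ng(v)=Ng(1-i)+O(1)$. So (6) holds there with $u=1$. By (1), each later unit interval contributes at most half as much as the one before it. The ray therefore contributes $O(N^{-2}e^{-\sigma\sqrt{xn}/2}e^{-N/4})$.

Since $N^{-3/2}=x^{-3/8}n^{-9/8}$, this proves (B). The proof of Theorem 1 is complete. ∎

## 4. The Gompertz constant

The companion result, Theorem 1.3 of [VW], needs no further estimates. Write $(s)_k=s(s+1)\cdots(s+k-1)$, and recall the classical expansion

$$
E_1(x)=\int_1^\infty\frac{e^{-xt}}t\,dt=-\gamma-\ln x-\sum_{m\ge1}\frac{(-x)^m}{m\cdot m!}. \tag{7}
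$$

Following [VW], take the positive integers $B_k=\frac{n!}{k!}\binom nk\binom{n+k}k^2$ for $0\le k\le n$, and define $A_k$ by

$$
\sum_{k=0}^nB_k\frac{(s)_k}{s+k}-\frac{(1-s)_n^2}{(s)_{n+1}}=\sum_{k=0}^{n-1}A_k\,(s)_k. \tag{8}
$$

To see that this is possible, note that both terms on the left have residue $(-1)^kk!\,B_k$ at $s=-k$. Their difference is therefore a polynomial, of degree at most $n-1$. It lies in $\mathbb Z[s]$, being the quotient of an integer polynomial by the monic integer polynomial $(s)_{n+1}$. The $(s)_k$ form a $\mathbb Z$-basis of $\mathbb Z[s]$, so the $A_k$ are integers.

**Theorem 2.** *Let $\widetilde P_n(x)=\frac1{n!}\sum_kA_kx^k$ and $\widetilde Q_n(x)=\frac1{n!}\sum_kB_kx^k$. Then $\widetilde Q_n$ has positive coefficients, and $n!\,\widetilde P_n$ and $n!\,\widetilde Q_n$ have integer coefficients. Moreover, $\widetilde Q_n(x)\sim D_n^+$ and*

$$
\Big|e^xE_1(x)-\frac{\widetilde P_n(x)}{\widetilde Q_n(x)}\Big|
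=O\Big(\exp\big(-4x^{1/4}n^{3/4}-x^{1/2}n^{1/2}+\tfrac38x^{3/4}n^{1/4}\big)\Big).
$$

*Proof.* The claims about coefficients were established above. Take $(p,q)=(1,2)$. Then (A) says that $\widetilde Q_n(x)\sim D_n^+$. The reflection formula gives

$$
G(-s)=\frac{\Gamma(s)x^{-s}}{n!}\cdot\frac{(1-s)_n^2}{(s)_{n+1}},
$$

and this function has residue $-a'(m)$ at $s=-m$.

Multiply (8) by $\Gamma(s)x^{-s}/n!$, use $\Gamma(s)(s)_k=\Gamma(s+k)$, and sum the residues at $s=0,-1,-2,\dots$. The residues of $\Gamma(s+k)x^{-s}$ sum to $x^ke^{-x}$. By (7), those of $\Gamma(s+k)x^{-s}/(s+k)$ sum to $x^kE_1(x)$. Hence

$$
\widetilde Q_n(x)E_1(x)+\sum_{m\ge0}a'(m)=e^{-x}\widetilde P_n(x).
$$

Dividing by $e^{-x}\widetilde Q_n(x)$ and applying (A) and (B) gives the error bound. ∎

## References

These are cited for credit only; no result from them is assumed in the proofs. The details of [BM] and [N] are from memory.

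- **[VW]** W. Van Assche and T. Wolfs, *Rational approximation of Euler's constant using multiple orthogonal polynomials*, arXiv preprint, April 2024.
- **[BM]** R. P. Brent and E. M. McMillan, *Some new algorithms for high-precision computation of Euler's constant*, Math. Comp. 34 (1980), 305–312.
- **[N]** Yu. V. Nesterenko, *A few remarks on $\zeta(3)$*, Math. Notes 59 (1996), 625–636.
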